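\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\widehat{S}^\star_\delta}
\newcommand{\BR}{\mathsf{BR}_\delta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ta}{\tilde a}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Eval}{\mathsf{Eval}}

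\title{The Optimal Running Time of Bayesian Persuasion\\ under Approximate Best Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time needed to compute an $\eps$-optimal signaling scheme when the receiver may take any action within $\delta$ of their best one. Yang and Zhang proved that the exact problem is NP-hard, and gave an approximation scheme with running time $m^{O(\log n/\eps^2)}$ for $m$ states and $n$ actions. We show that with at most $N$ states and $N$ actions, the optimal running time under the Exponential Time Hypothesis is, up to polynomial factors,
\[
\exp\Theta\left(\min\left\{N,\ \frac{\ln^2(2+N\eps^2)}{\ln(1/(1-\eps^2))}\right\}\right).
\]
This holds across the whole range $\eps\in[0,1)$ and for every fixed $\delta\in(0,1)$. Without any hypothesis, achieving a fixed error $\eps\in(0,1)$ is polynomial-time equivalent to satisfiability of circuits with $\log^2$ many inputs. We also give a faster approximation scheme, in which $\log n$ is replaced by $\log\min\{m,n\}$, and a matching lower bound for a wide range of parameters. The same bounds hold for robust Stackelberg equilibria, which answers a question of Gan, Han, Wu and Xu.
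\end{abstract}

\section{Introduction}

In Bayesian persuasion~\cite{KG}, a sender commits to a way of disclosing information about a hidden state, and a receiver acts on what is disclosed. If the receiver optimizes exactly, the sender's problem is a small linear program. Yang and Zhang~\cite{YZ} studied a sender who must be prepared for every action that loses the receiver less than $\delta$. The following example shows how this changes the problem.

\begin{example}\label{ex:intro}
An adviser (the sender) informs a client (the receiver) about a venture. If the client keeps their current portfolio, the client gets $3/4$ and the adviser gets $1$. If the client switches to the venture and it is sound, the client gets $1/2$ and the adviser gets $1$. If the client switches and it is unsound, both get $0$. Let $\delta=1/2$, and let $x$ be the posterior probability that the venture is sound. The client might switch exactly when $x>1/2$. So the adviser is guaranteed utility $0.9$ exactly when $x\in[0,0.5]\cup[0.9,1]$. On the first interval switching is \emph{deterred}, and on the second it is \emph{harmless}.
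\end{example}

With $m$ states and $n$ actions, the sender faces this choice once for each action. Yang and Zhang showed that optimizing exactly is NP-hard, and that additive error $\eps$ can be achieved in time $m^{O(\log n/\eps^2)}$. Their reduction starts from Subset Sum and has an exponentially small gap, so it leaves room even for a fully polynomial-time approximation scheme (FPTAS). This paper asks what the true running time is, as a function of the size of the instance and of the error.

\subsection{Our Results and Techniques}

For $\eps\in[0,1)$, define
\begin{equation}\label{eq:Phi}
\kappa(\eps)=\ln\frac1{1-\eps^2},\qquad
\Phi(N,\eps)=\min\left\{N,\ \frac{\ln^2(2+N\eps^2)}{\kappa(\eps)}\right\},
\end{equation}
with $\Phi(N,0)=N$. Our main result (Theorem~\ref{thm:main}) concerns instances with at most $N$ states and $N$ actions. They can be solved to error $\eps$ in time $2^{O(\Phi)}$ times a polynomial, and under the Exponential Time Hypothesis (ETH) the exponent cannot be improved to $o(\Phi)$. For a constant $\gamma>0$, some special cases are as follows.
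\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Additive error & Optimal running time\\\hline
$0\le\eps\le N^{-1/2}$ & $2^{\Theta(N)}$\\
$N^{-1/2+\gamma}\le\eps\le 1/2$ & $N^{\Theta(\log N/\eps^2)}$\\
$\eps=1-\eta$, where $1/N\le\eta\le1/2$ & $N^{\Theta(\log N/\log(1/\eta))}$\\\hline
\end{tabular}
\end{center}

\paragraph{A faster approximation scheme.}
We give an algorithm whose running time is $\min\{m,n\}^{O(\log m/\kappa(\eps))}$ times a polynomial (Theorem~\ref{thm:alg}). For constant $\eps$, this is polynomial as long as $m\le2^{O(\sqrt{\log n})}$. The algorithm keeps an estimate of a good posterior, which suggests the actions to deter. If the suggestion is infeasible, Helly's theorem places the blame on at most $m$ actions. We branch on them and correct the estimate by a multiplicative update.

\paragraph{Hardness with large error.}
Even telling an optimum near $1$ from an optimum near $0$ takes quasi-polynomial time under ETH (Section~\ref{sec:large}). In our reduction, a good posterior is uniform on the graph of an affine map over a finite field. Such a posterior on $N$ states stores about $\log^2N$ bits. Deterrence is an exact linear condition, so these bits can be checked by an arbitrary circuit. No probabilistically checkable proof (PCP) is needed, which is why the exponent loses only a constant factor. We also obtain an unconditional equivalence with circuit satisfiability (Corollary~\ref{cor:equiv}).

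\paragraph{Hardness with small error.}
Placing $K$ copies of a gadget side by side divides its gap by $K$. We superimpose the copies instead, which divides the gap by only $O(\sqrt K)$ (Section~\ref{sec:small}). This gives the dependence on $1/\eps^2$, all the way down to $\eps=N^{-1/2}$.

\paragraph{Unequal numbers of states and actions.}
Our faster scheme is optimal for a wide range of $m$ and $n$ (Theorem~\ref{thm:rect}). The two exact algorithms of~\cite{YZ}, with running times $2^{O(n)}$ and $n^{O(m)}$, are optimal as well (Theorem~\ref{thm:main} and Proposition~\ref{prop:few}). When $m$ and $n$ differ greatly, we do not determine the exponent for every $\eps$. Section~\ref{sec:tight} says what remains.

\subsection{Related Works}

\paragraph{Approximate best response.}
Chen and Lin~\cite{CL} bound the sender's utility against approximately best-responding receivers. The computational problem studied here is that of Yang and Zhang~\cite{YZ}. Gan, Han, Wu and Xu~\cite{GHWX} study its analogue for Stackelberg games. They rule out an FPTAS, give a quasi-polynomial scheme, and leave the gap between the two as an open question. Corollary~\ref{cor:rse} closes it. From these two papers we take the idea of approximating the sender's utilities while keeping the receiver's constraints exact.

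\paragraph{Quasi-polynomial algorithms and lower bounds.}
Enumerating sparse distributions~\cite{Alt,LMM} is the usual route to quasi-polynomial schemes; see~\cite{BCCF} for a general treatment. Nearly matching lower bounds at small constant error are known for free games~\cite{AIM}, signaling in zero-sum games~\cite{Rub}, and public persuasion~\cite{CCG}. Closest to our small-error bound is the work of Golowich~\cite{Gol}, who proves conditional lower bounds of $N^{(\log N/\eps^2)^{1-o(1)}}$ for Nash equilibria and free games. He obtains the factor $1/\eps^2$ from a small set of sign vectors whose convex hull contains a scaled cube. Our encoders play the same role. They come from Kashin's subspaces~\cite{Kas} and the tensoring idea of Indyk and Szarek~\cite{IS}.

\paragraph{Other tools.}
Duality relates signaling to a problem about a single posterior, as in~\cite{BCKS}. Approximate separation in the ellipsoid method goes back to~\cite{KK}, and our potential argument is the standard one for multiplicative weights~\cite{AHK}. Recovering an assignment from short consistent lists is the theme of~\cite{BK,GRS}, and Lin~\cite{Lin} uses linear combinations of blocks to create gaps. Our decoding step imitates the proof of the primitive element theorem.

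\section{Preliminaries}

\subsection{Robust persuasion}

An instance $I$ has a set $\Omega$ of $m\ge2$ states, a prior $\mu_0\in\Delta(\Omega)$, a set $\cA$ of $n\ge2$ actions, sender and receiver utilities $s,r:\Omega\times\cA\to[0,1]$, and a tolerance $\delta>0$. We write $\nu=\min\{m,n\}$. All numbers are rational, and $|I|$ is the input length, including $\delta$ and $\eps$. Functions of the state are extended to distributions by taking expectations.

The possible responses to a posterior $\mu$, and the sender's guarantee at $\mu$, are
\[
\BR(\mu)=\Big\{a\in\cA: r(\mu,a)>\max_{a'}r(\mu,a')-\delta\Big\},\qquad
f(\mu)=\min_{a\in\BR(\mu)}s(\mu,a).
\]
A signaling scheme amounts to writing the prior as a convex combination $\mu_0=\sum_jp_j\mu_j$ of posteriors. Its \emph{robust utility} is $\sum_jp_jf(\mu_j)$, and $\OPT$ denotes the optimum. A scheme is \emph{$\eps$-optimal} if its robust utility is at least $\OPT-\eps$.

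Since $f\ge0$, unused prior mass can always be sent to one extra signal. Hence, for $p_j\ge0$,
\begin{equation}\label{eq:pack}
\textstyle\sum_jp_j\mu_j\le\mu_0\text{ coordinatewise}
\quad\Longrightarrow\quad
\text{some scheme has robust utility at least }\sum_jp_jf(\mu_j).
\end{equation}

\subsection{Conventions for lower bounds}

In all lower bounds, $\delta\in(0,1)$ is an arbitrary fixed rational. The \emph{size} of a 3-CNF formula is the larger of its numbers of variables and clauses. By the sparsification lemma~\cite{IPZ}, ETH says that for some $c>0$, satisfiability of formulas of size $\ell$ cannot be decided in time $O(2^{c\ell})$. Circuits consist of binary NAND gates, and $|C|$ is the number of gates of $C$. A formula of size $\ell$ has a circuit with $O(\ell)$ gates.

An \emph{$\eps$-gap instance} for a formula or circuit is a persuasion instance together with a number $y$. If the formula or circuit is satisfiable, we require $\OPT>y+\eps$. Otherwise, we require $f(\mu)\le y$ for all $\mu$. Evaluating an $\eps$-optimal scheme for such an instance decides satisfiability.

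A \emph{family} specifies, for each $N$, an error $\eps$ and upper bounds $m,n$ on the numbers of states and actions, with $\max\{m,n\}=N$. These must be computable in time $\poly(N)$. We call an exponent $E(N)$ \emph{regular} if $E(N)/\log N\to\infty$ and $E(N+1)=O(E(N))$. The first condition says that $2^{E}$ is superpolynomial, and the second excludes jumps. Our exponents are explicit functions of $m,n,\eps$, so they are easy to estimate.

\begin{lemma}\label{lem:eth}
Let $E$ be regular and $c>0$. Suppose that for all large $N$, every formula of size at most $cE(N)$ can be turned, in time $2^{o(E(N))}$, into an $\eps$-gap instance of length $\poly(N)$ in the family. Then under ETH, no algorithm finds $\eps$-optimal schemes for the family in time $2^{o(E(N))}|I|^{O(1)}$.
\end{lemma}
\begin{proof}
Given a formula of size $\ell$, take the first $N$ at which a constant-factor lower estimate of $cE(N)$ reaches $\ell$. Regularity gives $E(N)=O(\ell)$ and $N=2^{o(\ell)}$. The reduction and the algorithm would together take time $2^{o(\ell)}$.
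\end{proof}

\section{Warmup: actions as conditional tests}

In Example~\ref{ex:intro}, one action imposed the rule ``if $x>1/2$, then the sender gets at most $x$''. We now show that any list of such rules can be imposed, even rules that mention auxiliary variables. All our reductions are written in this language.

\begin{definition}[Rule system]
A rule system has a finite set $\Omega_0$ of \emph{data states}, a nonempty finite set $W$ of \emph{variables}, and a list of \emph{rules}. A \emph{configuration} is a pair $(\pi,w)\in\Delta(\Omega_0)\times[0,1]^W$. A rule, written $g>0\Rightarrow T$, consists of an affine function $g$ of the configuration and a \emph{test} $T:\Omega_0\to[0,1]$. It is \emph{triggered} if $g(\pi,w)>0$. The value $\val(\pi,w)$ is the minimum of $T(\pi)$ over the triggered rules, or $1$ if there are none.

The system is \emph{$c$-complete} if there is a finitely supported distribution on configurations of value at least $c$ under which $\E[\pi]$ is uniform. It is \emph{$y$-sound} if no configuration has value above $y$.
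\end{definition}

\begin{lemma}\label{lem:compile}
Given a system with $L$ rules and a rational $\xi>0$, one can build in polynomial time a persuasion instance with $|\Omega_0|+|W|$ states and $L+|W|+1$ actions that has the following properties. If the system is $c$-complete, then $\OPT\ge c-\xi$. If it is $y$-sound, then $f\le y$ everywhere.
\end{lemma}
\begin{proof}
Let $\eta=\xi/|W|$ and $\Omega=\Omega_0\sqcup W$. The prior gives mass $1/((1+\xi)|\Omega_0|)$ to each data state and $\eta/(1+\xi)$ to each variable.

For a posterior $\mu$, put $Z=\mu(\Omega_0)$. Call $\mu$ \emph{proper} if $\mu(j)\le\eta Z$ for all $j\in W$. A proper posterior has $Z>0$, and it defines the configuration $\pi=\mu|_{\Omega_0}/Z$, $w=\mu|_W/(\eta Z)$. For each rule, $Zg(\pi,w)$ is a linear form in $\mu$. Scale it by a positive number to get a form $\hat g$ with coefficients in $[-1,1]$, and extend the test $T$ by zero on $W$. To these pairs $(\hat g,T)$, add the pair $(\mu(j)-\eta Z,\,0)$ for each $j\in W$.

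There is a default action $a_0$, and one action $a$ for each pair $(\hat g,T)$. With $\zeta=\min\{\delta,(1-\delta)/2\}$, set
\[
r(\omega,a_0)=\tfrac{1+\delta}2,\quad s(\omega,a_0)=1,\qquad
r(\omega,a)=\tfrac{1-\delta}2+\zeta\hat g(\omega),\quad s(\omega,a)=T(\omega).
\]
All utilities lie in $[0,1]$, and $a_0$ is always a best response. So $a\in\BR(\mu)$ if and only if $\hat g(\mu)>0$. Thus $f(\mu)=0$ for improper $\mu$, while for proper $\mu$,
\[
Z\cdot\val(\pi,w)\le f(\mu)\le\val(\pi,w).
\]
This proves the claim about soundness.

For completeness, associate with each configuration the vector $(\pi,\eta w)/(1+\xi)$, and write it as $p\mu$ with $\mu$ a posterior. Then $pZ=1/(1+\xi)$, so $pf(\mu)\ge c/(1+\xi)\ge c-\xi$. The expectation of the vector is at most $\mu_0$, so~\eqref{eq:pack} applies.
\end{proof}

\paragraph{Constraints.}
A \emph{constraint} $g\le0$ is shorthand for the rule $g>0\Rightarrow0$. An equation is a pair of constraints. Every configuration of positive value satisfies all constraints.

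\paragraph{Circuits.}
Let $C$ be a circuit, and let $\chi,x_1,\dots,x_\ell$ be affine functions of the configuration. We define a set of constraints $\Eval_C(\chi;x)$ in which $x_i$ stands for the $i$th input. For each gate, with incoming values $z',z''$, add a fresh variable $z$ and the constraints
\[
z\ge\chi-z',\qquad z\ge\chi-z'',\qquad z\le\chi,\qquad z\le2\chi-z'-z''.
\]
Finally, require the output to equal $\chi$. Suppose $\chi\in[0,1]$ and every $x_i$ is in $\{0,\chi\}$. By induction, each gate variable is then forced to be $\chi$ times the Boolean value of its gate. In that case,
\begin{equation}\label{eq:eval}
\Eval_C(\chi;x)\text{ can be satisfied}\iff\chi=0\ \text{ or }\ C(x/\chi)=1.
\end{equation}

\section{A faster approximation algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
For all $\delta>0$ and $\eps\in(0,1)$, an $\eps$-optimal scheme can be computed deterministically in time $\min\{m,n\}^{O(\log m/\kappa(\eps))}\cdot|I|^{O(1)}$.
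\end{theorem}

We first reduce to a search for a single posterior, and then solve that search problem by branching.

\subsection{Reduction to a single posterior}

Let $\tau=\eps(1-\eps)/8$. A \emph{level} is a positive multiple $u$ of $\tau$ such that $v:=u+\eps-3\tau$ is less than $1$. Fix a level and an action $\ta$, and write $g_a(\mu)=r(\mu,\ta)-r(\mu,a)-\delta$.

A posterior $\mu$ is \emph{$v$-safe} if every action $a$ has $g_a(\mu)\ge0$ or $s(\mu,a)\ge v$. This implies $f(\mu)\ge v$, and the converse holds when $\ta$ is a best response to $\mu$. For a set $B\subseteq\cA$ of actions to deter, let
\[
Q(B)=\{\mu\in\Delta(\Omega):\ g_a(\mu)\ge0\text{ for }a\in B,\quad s(\mu,a)\ge u\text{ for }a\notin B\}.
\]
This polytope has one inequality per action, and $f\ge u$ on it.

\begin{definition}[Search problem]
The input is $\ta$, $u$ and a vector $\lambda\in\mathbb{Q}^\Omega_{\ge0}$. Let $P=\{\mu\in\Delta(\Omega):\lambda\cdot\mu\le u-\tau\}$. The task is to find a set $B$ with $Q(B)\cap P\ne\emptyset$. Failure is allowed only if $P$ contains no $v$-safe posterior.
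\end{definition}

\begin{lemma}\label{lem:outer}
An $\eps$-optimal scheme can be computed with $\poly(|I|,1/\tau)$ time and calls to the search problem. In each call, $\lambda$ has bit length $\poly(|I|)$.
\end{lemma}
\begin{proof}
A \emph{column} is a pair $(\mu,u)$ in which $u$ is a level and $\mu$ is a vertex of some $Q(B)$ at that level. Columns have bit length $\poly(|I|)$. For $V\ge0$, consider the system
\begin{equation}\label{eq:dual}
\lambda\ge0,\qquad\lambda\cdot\mu_0\le V,\qquad\lambda\cdot\mu\ge u\ \text{ for every column }(\mu,u).
\end{equation}
We build an approximate separation oracle for it. The oracle checks the first two conditions, and then runs the search for all $\ta$ and $u$. If some search returns a set $B$, a vertex of $Q(B)$ minimizing $\lambda\cdot\mu$ gives a violated inequality. If all searches fail, the oracle accepts $\lambda$.

We claim that an accepted $\lambda$ satisfies $f(\mu)\le\lambda\cdot\mu+\eps-\tau$ for all $\mu$. Suppose $\mu$ violates this. Let $u-\tau$ be the least multiple of $\tau$ that is at least $\lambda\cdot\mu$. Then $u<\lambda\cdot\mu+2\tau$, so $v<f(\mu)\le1$. Thus $u$ is a level, $\mu\in P$, and $\mu$ is $v$-safe when $\ta$ is its best response. That search could not have failed, which proves the claim. Averaging the claim over the signals of an optimal scheme, we see that acceptance implies $\OPT\le V+\eps-\tau$.

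Run the ellipsoid method~\cite[Chapter~6]{GLS} on~\eqref{eq:dual}, stopping if the oracle accepts. Until then, the oracle behaves as an exact separation oracle. So after polynomially many queries, either a point has been accepted or the returned inequalities are jointly infeasible. Do this for $V=0,\tau,2\tau,\dots$ until a point is accepted. This happens at the latest when $V\ge1$, since the all-ones vector then satisfies~\eqref{eq:dual}.

If it happens at $V=0$, every scheme is $\eps$-optimal. Otherwise, let $(\mu_j,u_j)$ be the columns returned in the run for $V-\tau$. By LP duality,
\[
\max\Big\{\sum_jp_ju_j:\ p\ge0,\ \sum_jp_j\mu_j\le\mu_0\Big\}>V-\tau\ge\OPT-\eps.
\]
We solve this LP and apply~\eqref{eq:pack}.
\end{proof}

\subsection{Branching algorithm}

Put $\theta=u+\tau$ and $\bar\eps=v-\theta=\eps(1+\eps)/2$, so that $0<u<\theta<v<1$. Let $\mubar$ be a distribution of full support, $t:\Omega\to[0,1]$ a function, and $y\in\{u,v\}$. Define the updated distribution
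\[
\mubar^{\,t,y}(\omega)\ \propto\ \mubar(\omega)\left(\frac y\theta\,t(\omega)+\frac{1-y}{1-\theta}\,(1-t(\omega))\right).
\]
We write $\KL$ for relative entropy, and $\kl(y\|\theta)$ for the relative entropy between Bernoulli distributions. The Bretagnolle--Huber inequality~\cite{BH} states that $\kl(y\|\theta)\ge\kappa(|y-\theta|)$.

\begin{lemma}\label{lem:update}
Suppose that $t(\mubar)\le\theta<y\le t(\mu)$, or that $t(\mubar)\ge\theta>y\ge t(\mu)$. Then
\[
\KL(\mu\|\mubar^{\,t,y})\le\KL(\mu\|\mubar)-\kappa(|y-\theta|).
\]
\end{lemma}
\begin{proof}
The normalizing constant is an affine function of $t(\mubar)$. It equals $1$ at $\theta$, and its slope has the sign of $y-\theta$. So it is at most $1$. By concavity of the logarithm, the relative entropy therefore drops by at least
\[
t(\mu)\ln\frac y\theta+(1-t(\mu))\ln\frac{1-y}{1-\theta}.
\]
This is an affine function of $t(\mu)$ whose slope again has the sign of $y-\theta$. Hence it is at least $\kl(y\|\theta)$.
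\end{proof}

The algorithm explores a tree of distributions, whose root is the uniform distribution. At a node $\mubar$ it proceeds as follows.
\begin{enumerate}
\item Let $B=\{a:s(\mubar,a)<\theta\}$. If $Q(B)\cap P\ne\emptyset$, return $B$.
\item Delete inequalities of $Q(B)$ one at a time, to find a minimal set $J\subseteq\cA$ whose inequalities have no common solution in $P$. Since $\dim P\le m-1$, Helly's theorem gives $|J|\le\nu$.
\item For each $a\in J\cap B$, create the \emph{up child} $\mubar^{\,s(\cdot,a),v}$.
\item Let $P'=\{\mu\in P:g_a(\mu)\ge0\text{ for all }a\in J\cap B\}$. If $P'\ne\emptyset$, then $J\setminus B\neq\emptyset$ and $\max_{\mu\in P'}\min_{a\in J\setminus B}s(\mu,a)<u$. By the minimax theorem, some convex combination $t$ of the functions $s(\cdot,a)$, $a\in J\setminus B$, is less than $u$ throughout $P'$. In this case, find $t$ by an LP and create the \emph{down child} $\mubar^{\,t,u}$.
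\end{enumerate}
We follow only paths with at most $U=\lceil\ln m/\kappa(\bar\eps)\rceil$ up steps and at most $U'=\lceil\ln m/\tau^2\rceil$ down steps. (Upper estimates of $U$ and $U'$ within a constant factor serve equally well.) If no node returns a set, the search fails.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $d=\ln m/\kappa(\eps)$. At $\eps=1-1/m$ we have $d=O(1)$, and the claimed time is polynomial. We may therefore assume $\eps\le1-1/m$, which gives $d\ge1$.

\emph{Correctness.} Suppose $\mu^*\in P$ is $v$-safe, and consider a node $\mubar$ that does not return. There are two cases.
\begin{itemize}
\item Some $a\in J\cap B$ has $g_a(\mu^*)<0$. Then $s(\mu^*,a)\ge v$, while $s(\mubar,a)<\theta$. By Lemma~\ref{lem:update}, moving to the up child for $a$ lowers $\KL(\mu^*\|\cdot)$ by at least $\kappa(\bar\eps)$.
\item Otherwise $\mu^*\in P'$. Then $t(\mu^*)<u$, while $t(\mubar)\ge\theta$. Moving to the down child lowers $\KL(\mu^*\|\cdot)$ by at least $\kappa(\tau)\ge\tau^2$.
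\end{itemize}
The relative entropy is at most $\ln m$ at the root and is never negative. So the path defined by these moves stays within both budgets and ends at a node that returns.

\emph{Running time.} The number of nodes is at most
\[
\sum_{i\le U,\ j\le U'}\binom{i+j}i\nu^i\le(U+1)(U'+1)\,\big(e(1+U'/U)\big)^U\,\nu^U.
\]
Since $\eps/2\le\bar\eps\le\eps$ and $1-\bar\eps\le\frac32(1-\eps)$, we have $\kappa(\bar\eps)=\Theta(\kappa(\eps))$. Hence $U=O(d)$. Since $\kappa(\eps)\le\eps^2/(1-\eps)$, we have $U'/U=O((1-\eps)^{-3})$. Using $\ln\frac1{1-\eps}\le\kappa(\eps)+\ln2$, we get
\[
U\ln\big(e(1+U'/U)\big)=O\big(d(1+\kappa(\eps))\big)=O(d+\ln m).
\]
Also $1/\tau=O(m/\eps)\le m2^{O(d)}$. So there are $\nu^{O(d)}m^{O(1)}$ nodes.

The LPs at a node depend on $\mubar$ only through $B$. Each update therefore adds $\poly(|I|)$ bits to the unnormalized weights, and each node takes time $\poly(|I|,U+U')$. Lemma~\ref{lem:outer} completes the proof.
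\end{proof}

\subsection{Very small error}

When $\eps$ approaches $N^{-1/2}$, discrepancy theory saves logarithmic factors in the exponent. We use the following theorem of Reis and Rothvoss~\cite{RR}. For $X\subseteq[-1,1]^N$ and $k\le N$, every point of the convex hull of $X$ is within $O(\sqrt{\ln(2N/k)/k})$, in $\ell_\infty$, of an average of $k$ points of $X$ (repetitions allowed).

\begin{proposition}\label{prop:upper}
If $m,n\le N$ and $\eps\in[0,1)$, an $\eps$-optimal scheme can be computed in time $2^{O(\Phi(N,\eps))}|I|^{O(1)}$.
\end{proposition}
\begin{proof}
For $\eps>1/5$, this follows from Theorem~\ref{thm:alg}. For $0<\eps\le1/5$ we have $\kappa(\eps)=\Theta(\eps^2)$ and $\tau\ge\eps/10$. Let $k=\lceil c_0\eps^{-2}\ln(2+N\eps^2)\rceil$ for a large constant $c_0$. If $k>N$, or if $\eps=0$, then $\Phi=\Omega(N)$. In these cases we use the exact LP of~\cite[Section~4]{YZ}, which takes time $2^{O(n)}|I|^{O(1)}$.

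Otherwise, solve the search problem by running Step~1 on every distribution $\mubar$ whose probabilities are multiples of $1/k$. Suppose $\mu^*\in P$ is $v$-safe. Since $\ln(2N/k)\le2\ln(2+N\eps^2)$, the theorem above gives such a $\mubar$ with $|s(\mubar,a)-s(\mu^*,a)|\le\tau$ for all $a$. For $a\in B$ we then have $s(\mu^*,a)<\theta+\tau\le v$, so $g_a(\mu^*)\ge0$. For $a\notin B$ we have $s(\mu^*,a)\ge\theta-\tau=u$. Hence $\mu^*\in Q(B)\cap P$. The number of distributions tried is at most $\binom{N+k}k\le(2eN/k)^k=2^{O(\Phi)}$.
\end{proof}

\section{Hardness of approximation with large error}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $R\ge2$ and $h\ge1$ be integers, let $q>R^2$ be a prime, and let $C$ be a circuit with at most $h^2\lfloor\log_2q\rfloor$ inputs. There is an instance with $O((|C|+h)q^{3h+2})$ states and actions such that $\OPT\ge1-1/R$ if $C$ is satisfiable, and $f\le2/R$ everywhere otherwise. It can be built in time polynomial in its size.
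\end{theorem}
\begin{proof}
We describe a rule system. Let $V$ be the space of affine functions $\F_q^h\to\F_q$, so that $|V|=q^{h+1}$. Split the input of $C$ into $h$ blocks of $h\lfloor\log_2q\rfloor$ bits, adding unused inputs if needed. Fix a map $\mathrm{bits}$ from $V$ onto the set of possible blocks that ignores the constant term.

\paragraph{Data states and variables.}
Let $\Omega_0=\F_q^h\times\F_q^h$. For $\alpha\in\F_q^h$, $t\in[h]$ and $p,p'\in V$, there are variables $w_\alpha(p)$ and $w_{\alpha,t}(p,p')$. The intention is that block $t$ is stored in a function $p_t\in V$, and that $w_\alpha$ names the combination $\sum_t\alpha_tp_t$.

\paragraph{Rules.}
Define the test $T_{\alpha,p}(z,y)=\mathbf 1[\langle\alpha,y\rangle=p(z)]$, and let $e_t$ be the $t$th unit vector. We impose the following for all indices.
\begin{enumerate}
\item[(a)] Each $w_\alpha$ is a probability distribution on $V$, and each $w_{\alpha,t}$ is one on $V^2$.
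\item[(b)] For each $\beta\in\F_q$, if $(p,p')$ has law $w_{\alpha,t}$, then $p+\beta p'$ has law $w_{\alpha+\beta e_t}$.
\item[(c)] $T_{\alpha,p}(\pi)\le w_\alpha(p)+1/q$.
\item[(d)] $\Eval_C(w_\alpha(p);x^{\alpha,p})$ holds, where bit $i$ of block $t$ is $x^{\alpha,p}_{t,i}=\sum_{p'}\mathrm{bits}(p')_i\,w_{\alpha,t}(p,p')$.
\item[(e)] $w_\alpha(p)>0\Rightarrow T_{\alpha,p}$.
\end{enumerate}
Items (a)--(d) are linear constraints. There are $O((|C|+h)q^{3h+2})$ data states, variables and rules. The theorem follows from the next two claims and Lemma~\ref{lem:compile} with $\xi=1/R$.

\begin{claim}
If $C$ is satisfiable, the system is $1$-complete.
\end{claim}
\begin{proof}
Choose $p_1,\dots,p_h\in V$ whose bits form a satisfying input, with independent uniformly random constant terms. Let $\pi$ be the law of $(z,(p_1(z),\dots,p_h(z)))$ for uniform $z$. Averaged over the constant terms, $\pi$ is uniform.

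Put $p_\alpha=\sum_t\alpha_tp_t$. Let $w_\alpha$ be the point mass at $p_\alpha$, and $w_{\alpha,t}$ the point mass at $(p_\alpha,p_t)$. Then (a) and (b) hold, and (d) can be satisfied by~\eqref{eq:eval}. Moreover, $T_{\alpha,p}(\pi)=\Pr_z[p_\alpha(z)=p(z)]$. This is $1$ for $p=p_\alpha$ and at most $1/q$ otherwise. So (c) holds, and every triggered test has value $1$.
\end{proof}

\begin{claim}
If $C$ is unsatisfiable, the system is $(2/R)$-sound.
\end{claim}
\begin{proof}
Suppose a configuration has value above $2/R$. By (e) and (c), every positive $w_\alpha(p)$ exceeds $2/R-1/q\ge1/R$. So each $w_\alpha$ has fewer than $R$ points in its support. Choose $\alpha$ to maximize the size $k$ of this support.

We show that for every $t$, the support of $w_{\alpha,t}$ has at most $k$ pairs. Suppose it contains $k+1\le R$ distinct pairs $(p,p')$. Two distinct pairs give the same function $p+\beta p'$ for at most one $\beta$. As $q>\binom R2$, some $\beta$ gives $k+1$ distinct functions. By (b), they all lie in the support of $w_{\alpha+\beta e_t}$, contradicting the choice of $\alpha$.

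By (b) with $\beta=0$, the first marginal of $w_{\alpha,t}$ is $w_\alpha$, which already has $k$ support points. Fix one of them, $p$. For each $t$ there is then exactly one $p'_t$ with $w_{\alpha,t}(p,p'_t)>0$, and this mass equals $w_\alpha(p)$. Hence $x^{\alpha,p}_{t,i}=w_\alpha(p)\cdot\mathrm{bits}(p'_t)_i$. By (d) and~\eqref{eq:eval}, $C$ is satisfiable.
\end{proof}
This completes the proof of the theorem.
\end{proof}

Let $\mathsf{Log^2SAT}$ be the satisfiability problem for circuits $C$ with at most $\log_2^2|C|$ inputs. It captures polynomial time with $O(\log^2)$ nondeterministic bits, in the sense of~\cite{KF}.

\begin{corollary}\label{cor:equiv}
Fix any rationals $\eps,\delta\in(0,1)$. Computing an $\eps$-optimal scheme is equivalent to $\mathsf{Log^2SAT}$ under polynomial-time Turing reductions. In particular, a polynomial-time algorithm for one such $\eps$ gives a polynomial-time algorithm for each of them.
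\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:large} with $R=\lceil4/(1-\eps)\rceil$, a fixed prime $q$, and $h=\lceil\log_2|C|\rceil$. This gives an $\eps$-gap instance of polynomial size.

Conversely, a path in the tree of Section~\ref{sec:alg} has $O(\log m)$ steps, each with at most $\nu+1$ choices. So it is described by $O(\log^2|I|)$ bits. Following the path and checking that its last node returns takes polynomial time. Write this check as a circuit, and pad it with polynomially many gates to get an instance of $\mathsf{Log^2SAT}$. Fixing the inputs one at a time then solves the search problem, and Lemma~\ref{lem:outer} applies.
\end{proof}

\begin{corollary}
Under ETH, no polynomial-time algorithm guarantees robust utility $N^{-o(1)}\cdot\OPT$, where $N=\max\{m,n\}$.
\end{corollary}
\begin{proof}
Fix $h$. For a formula of large size $\ell$, apply Theorem~\ref{thm:large} with $R=2^{\lceil\ell/h^2\rceil}$ and a prime $q\in(R^2,2R^2]$. Then $N\le R^{O(h)}=2^{O(\ell/h)}$, so the ratio $N^{-o(1)}$ exceeds $4/R$ and separates the two cases. We could thus decide satisfiability in time $2^{O(\ell/h)}$, with an implied constant independent of $h$.
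\end{proof}

\section{Hardness of approximation with small error}\label{sec:small}

We superimpose $K$ gadgets by means of the following matrices.

\begin{definition}[Encoder]
A matrix $H\in[-1,1]^{K\times D}$ is a \emph{$\rho$-encoder} if for every $y\in[-1,1]^K$ there is $x\in[-1,1]^D$ with $Hx/D=\rho y$.
\end{definition}

The $K\times K$ identity matrix is a $(1/K)$-encoder. The next lemma, proved in Appendix~\ref{app:encoder}, does quadratically better.

\begin{lemma}\label{lem:encoder}
If $K$ is a sixth power, an encoder with $D=64^3K$ and $\rho=1/(64\sqrt K)$ can be computed deterministically in time $2^{O(K^{2/3})}$.
\end{lemma}

\begin{theorem}\label{thm:small}
Let $H$ be a $K\times D$ $\rho$-encoder, let $h,b\ge1$, and let $C$ be a circuit with at most $Khb$ inputs. There is a $(\rho/5)$-gap instance for $C$ with $O(D2^{h+b}+Kh2^b+|C|)$ states and $O(Kh2^b+|C|)$ actions. Given $H$ and $\rho$, it can be built in time polynomial in its size.
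\end{theorem}
\begin{proof}
Split the input of $C$ into blocks of $b$ bits, indexed by $(j,t)\in[K]\times[h]$.

\paragraph{Data states and variables.}
Let $\Omega_0=[D]\times\{0,1\}^b\times\{\pm1\}^h$. A \emph{label} of block $(j,t)$ is a tuple $e=(j,t,x,\sigma)$ with $x\in\{0,1\}^b$ and $\sigma\in\{\pm1\}$. Each label has a variable $w_e$ and a test
\[
T_e(i,z,y)=\tfrac12+\tfrac12\,\sigma\,H_{ji}\,(-1)^{\langle x,z\rangle}\,y_t.
\]

\paragraph{Rules.}
We impose the following for all blocks and labels.
\begin{enumerate}
\item[(a)] The variables of the labels of a block sum to $1$.
\item[(b)] $T_e(\pi)\le\frac12+\frac\rho2w_e$.
\item[(c)] $\Eval_C(1;\hat x)$ holds, where block $(j,t)$ of $\hat x$ is $\sum_{x,\sigma}w_{(j,t,x,\sigma)}\,x$.
\item[(d)] $w_e>0\Rightarrow T_e$.
\end{enumerate}

\begin{claim}
If $C$ is satisfiable, the system is $(\frac12+\frac\rho2)$-complete.
\end{claim}
\begin{proof}
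Let $(x^{j,t})$ be the blocks of a satisfying input. For each $t$ and $z$, the encoder provides $X^{t,z}\in[-1,1]^D$ with
\[
\frac1D\sum_iH_{ji}X^{t,z}_i=\rho\,(-1)^{\langle x^{j,t},z\rangle}\qquad\text{for all }j\in[K].
\]
Draw independent uniform signs $\sigma_1,\dots,\sigma_h$. Given these signs, define $\pi$ as follows. The pair $(i,z)$ is uniform, and given $(i,z)$, the coordinates $y_t$ are independent with means $\sigma_tX^{t,z}_i$. Averaged over the signs, $\pi$ is uniform. For $e=(j,t,x,\sigma)$, orthogonality of characters gives
\[
T_e(\pi)=\tfrac12+\tfrac\rho2\,\sigma\sigma_t\,\E_z(-1)^{\langle x+x^{j,t},z\rangle}
=\tfrac12+\tfrac\rho2\,\sigma\sigma_t\,\mathbf 1[x=x^{j,t}].
\]
Set $w_e=1$ for the labels $(j,t,x^{j,t},\sigma_t)$, and $w_e=0$ for all others. Then (a) and (b) hold, (c) can be satisfied, and every triggered test has value $\frac12+\frac\rho2$.
\end{proof}

\begin{claim}
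If $C$ is unsatisfiable, the system is $(\frac12+\frac\rho4)$-sound.
\end{claim}
\begin{proof}
Suppose a configuration has a larger value. By (d) and (b), every positive $w_e$ exceeds $1/2$. By (a), each block then has exactly one label of positive weight, and that weight is $1$. So $\hat x$ is Boolean, and it satisfies $C$ by (c) and~\eqref{eq:eval}.
\end{proof}
Now apply Lemma~\ref{lem:compile} with $\xi=\rho/25$, noting that $\rho/4-\rho/25>\rho/5$.
\end{proof}

Taking the identity encoder and $h=b=1$ gives a polynomial-time reduction with gap $1/(5K)$ from satisfiability of circuits with $K$ inputs. This strengthens the hardness theorem of~\cite{YZ} under the same assumption.

\begin{corollary}
There is no additive FPTAS unless $\mathsf P=\mathsf{NP}$.
\end{corollary}

\section{Tight bounds on the running time}\label{sec:tight}

It remains to choose the parameters. Recall the definition of $\Phi$ in~\eqref{eq:Phi}.

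\begin{theorem}[Main theorem]\label{thm:main}
Fix a rational $\delta\in(0,1)$, and consider instances with at most $N$ states and $N$ actions.
\begin{enumerate}
\item For every $\eps\in[0,1)$, an $\eps$-optimal scheme can be computed in time $2^{O(\Phi(N,\eps))}|I|^{O(1)}$.
\item Assume ETH. For every family of errors $\eps=\eps(N)\in[0,1)$ such that $\Phi(N,\eps)$ is regular, no algorithm does so in time $2^{o(\Phi(N,\eps))}|I|^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Proposition~\ref{prop:upper}. For the second, we verify the hypothesis of Lemma~\ref{lem:eth}, distinguishing two cases for each $N$.

\textbf{Case 1: $\eps>1/5$.} Here $\Phi=\Theta(\log^2N/\kappa(\eps))$. Take $R=\lceil4/(1-\eps)\rceil$ and a prime $q\in(R^2,2R^2]$. Then $\log q=\Theta(\kappa(\eps))$, which is $o(\log N)$ by regularity. Take $h=\lfloor\frac14\log_qN\rfloor$. Theorem~\ref{thm:large} handles formulas of size $h^2\lfloor\log_2q\rfloor=\Theta(\Phi)$, using at most $N^{3/4+o(1)}$ states and actions. Its gap is $1-3/R>\eps$.

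\textbf{Case 2: $\eps\le1/5$.} We first note that for any $K_0\in[1,\eps^{-2}]$ there is an encoder with
\begin{equation}\label{eq:choose}
\Omega(K_0)\le K\le K_0,\qquad D\le 64^3K,\qquad\rho\ge5\eps.
\end{equation}
If $K_0<320^2$, take $H=(1)$. Otherwise, apply Lemma~\ref{lem:encoder} to the largest sixth power $K\le K_0/320^2$. With this encoder and $b\le h$, Theorem~\ref{thm:small} turns formulas of size at most $Khb$ into $\eps$-gap instances with at most
\begin{equation}\label{eq:size}
c_1K4^h\text{ states}\qquad\text{and}\qquad c_1Kh2^b\text{ actions},
\end{equation}
where $c_1$ is an absolute constant.

Take $K_0=\min\{\eps^{-2},N/(4c_1)\}$ and $h=b=\lfloor\log_4(N/(c_1K))\rfloor\ge1$. Both numbers in~\eqref{eq:size} are then at most $N$. If $K_0=\eps^{-2}$, then $h=\Theta(\log(2+N\eps^2))$. Otherwise $K=\Theta(N)$, $h=\Theta(1)$ and $\Phi=\Theta(N)$. Either way, $Khb=\Theta(\Phi)$. Computing the encoder takes time $2^{O(K^{2/3})}=2^{o(\Phi)}$.
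\end{proof}

The same reductions show that Theorem~\ref{thm:alg} has the right dependence on $m$ and $n$ separately.

\begin{theorem}\label{thm:rect}
Fix $\gamma\in(0,1)$, and write $\nu=\min\{m,n\}$ and $d=\ln m/\kappa(\eps)$. Consider a family in which $d\log\nu$ is regular, $d\le\nu^{1-\gamma}$, and either $\eps\le1/5$ or $n\ge m^\gamma$. Under ETH, no algorithm finds $\eps$-optimal schemes for this family in time $\nu^{o(d)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
Regularity gives $d\to\infty$, and hence $\nu\to\infty$. If $\eps>1/5$, then $\log\nu=\Theta(\log m)$ and $\kappa(\eps)=o(\log\nu)$. We then use Case~1 above with $\nu$ in place of $N$.

If $\eps\le1/5$, use~\eqref{eq:choose} with $K_0=\eps^{-2}$, and take $h=\lfloor\frac\gamma4\log_2m\rfloor$ and $b=\lfloor\frac\gamma4\log_2\nu\rfloor$. Then $Kh=\Theta(d)$. By~\eqref{eq:size}, there are $O(m^{1-\gamma/2})$ states and $O(\nu^{1-3\gamma/4})$ actions.

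In both cases we handle formulas of size $\Theta(d\log\nu)$, and Lemma~\ref{lem:eth} applies.
\end{proof}

For very unequal $m$ and $n$, this leaves the precise exponent open in two ranges: when $d\ge\nu^{1-o(1)}$, and when $\eps>1/5$ and $n=m^{o(1)}$. For exact optimization with few states, the next proposition shows that the $n^{O(m)}$ algorithm of~\cite{YZ} is optimal. Its proof is in Appendix~\ref{app:few}.

\begin{proposition}\label{prop:few}
Computing $\OPT$ is $\mathsf{W[1]}$-hard in the parameter $m$. Under ETH, it cannot be done in time $F(m)|I|^{o(m)}$ for any computable function $F$.
\end{proposition}

Finally, read the states as the pure strategies of a leader and the actions as those of a follower. The $\delta$-robust Stackelberg problem of~\cite{GHWX} is then to maximize $f$ over $\Delta(\Omega)$.

\begin{corollary}\label{cor:rse}
Theorems~\ref{thm:alg}, \ref{thm:main} and~\ref{thm:rect} also hold for computing a leader strategy whose guarantee is within $\eps$ of the $\delta$-robust Stackelberg value.
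\end{corollary}
\begin{proof}
Since $\max f\ge\OPT$, and soundness bounds $f$ at every posterior, our gap instances are also gap instances for $\max f$.

For the upper bounds, we may assume $\max f>\eps$. Run the search with $\lambda=0$ for all $\ta$ and $u$, and output a point of $Q(B)$ at the highest level that succeeds. The least multiple $u$ of $\tau$ with $u\ge\max f-\eps$ has $v<\max f$, so this level succeeds. For an exact solution in time $2^{O(n)}|I|^{O(1)}$, enumerate all pairs $(\ta,B)$, and for each solve the LP that maximizes $u\le1$ subject to $\mu\in Q(B)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:encoder}}\label{app:encoder}

\begin{proof}
Let $k=K^{1/3}$, which is a perfect square, and let $D_0=64k$. We first show that some sign matrix $G\in\{\pm1\}^{k\times D_0}$ is a $1/(4\sqrt k)$-encoder.

Draw the columns $G_i$ independently and uniformly. For a unit vector $x$, the variable $\langle G_i,x\rangle$ has second moment $1$ and fourth moment at most $3$. H\"older's inequality then gives $\E|\langle G_i,x\rangle|\ge1/\sqrt3$. Let $\sigma_i$ be independent uniform signs. By symmetrization and the contraction principle~\cite{LT},
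\[
\E\sup_{\|x\|_2=1}\Big(\E|\langle G_1,x\rangle|-\frac1{D_0}\sum_i|\langle G_i,x\rangle|\Big)
\le\frac2{D_0}\,\E\Big\|\sum_i\sigma_iG_i\Big\|_2\le2\sqrt{k/D_0}=\frac14.
\]
Since $1/\sqrt3-1/4>1/4$, some $G$ satisfies
\[
\frac{\|G^\top x\|_1}{D_0}\ge\frac{\|x\|_2}4\ge\frac{\|x\|_1}{4\sqrt k}\qquad\text{for all }x\in\mathbb R^k.
\]
The left side is the support function of $\frac1{D_0}G[-1,1]^{D_0}$, and the right side is that of $\frac1{4\sqrt k}[-1,1]^k$. So the first set contains the second, as required. We find such an encoder by trying all $2^{64k^2}$ sign matrices, solving one LP for each vertex of the cube. This takes time $2^{O(K^{2/3})}$.

Next, let $H_1$ and $H_2$ be encoders with parameters $(K_1,D_1,\rho_1)$ and $(K_2,D_2,\rho_2)$, and let $Y\in[-1,1]^{K_1\times K_2}$. Encoding the columns of $Y$ gives a matrix $X$ with $H_1X/D_1=\rho_1Y$. Encoding the rows of $X$ gives a matrix $X'$ with $X'H_2^\top/D_2=\rho_2X$. Both have entries in $[-1,1]$, and $H_1X'H_2^\top/(D_1D_2)=\rho_1\rho_2Y$. Thus $H_1\otimes H_2$ is a $\rho_1\rho_2$-encoder. The matrix $G\otimes G\otimes G$ has the required parameters.
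\end{proof}

\section{Proof of Proposition~\ref{prop:few}}\label{app:few}

\begin{proof}
We reduce from $k$-Clique on the vertex set $\{0,\dots,L-1\}$, with $k\ge2$. This problem is $\mathsf{W[1]}$-hard, and under ETH it has no algorithm with running time $F(k)L^{o(k)}$~\cite{CHKX}. Put $M=2L-1$, and say that $\beta\in\{0,\dots,M\}$ \emph{names} the vertex $\min\{\beta,M-\beta\}$.

The data states are $[k]\times\{0,1\}$, and the variables are $w_i,w'_i$ for $i\in[k]$. Write $Y_i=kM\pi(i,1)$, $X_i=Mw_i$ and $X'_i=M^2w'_i$. The formulas
\[
T^\pm_{i,\beta}(\pi)=\frac12+\frac{\pm(Y_i-\beta)-1}{4kM}
\]
define tests with values in $[0,1]$. For all $i$ and $\beta$, impose the constraint $Y_i\le M$ and the rules
\[
X_i>\beta\Rightarrow T^+_{i,\beta},\qquad X'_i>\beta^2\Rightarrow T^+_{i,\beta},\qquad X_i<\beta\Rightarrow T^-_{i,\beta}.
\]
For all $i\ne j$, and all $\beta,\beta'$ that name equal or nonadjacent vertices, impose
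\begin{equation}\label{eq:edge}
(X'_i-2\beta X_i+\beta^2)+(X'_j-2\beta'X_j+\beta'^2)\ge1.
\end{equation}

Suppose there is a $k$-clique. Let $\beta_i$ be a uniformly random one of the two names of its $i$th vertex. Set $Y_i=X_i=\beta_i$, $X'_i=\beta_i^2$ and $\pi(i,0)=1/k-\pi(i,1)$. The left side of~\eqref{eq:edge} becomes $(\beta_i-\beta)^2+(\beta_j-\beta')^2\ge1$. Every triggered test is at least $1/2$, and $\E[\pi]$ is uniform. So the system is $\frac12$-complete.

Conversely, suppose a configuration has value above $\frac12-\frac1{8kM}$. Let $\beta_i$ be an integer nearest to $Y_i\in[0,M]$. Both tests $T^\pm_{i,\beta_i}$ are at most $\frac12-\frac1{8kM}$, so none of their rules is triggered. Hence $X_i=\beta_i$ and $X'_i\le\beta_i^2$. If $\beta_i$ and $\beta_j$ named equal or nonadjacent vertices, the left side of~\eqref{eq:edge} for this pair would be at most $0$. So the $\beta_i$ name a $k$-clique.

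Lemma~\ref{lem:compile} with $\xi=1/(16kM)$ now gives an instance with $4k$ states and $O(k^2L^2)$ actions whose optimum decides $k$-Clique.
\end{proof}

\end{document}
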